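\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\gap}{\operatorname{gap}}

\title{Dilates Are Not That Dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a set $X$ of $N$ integers and its dilates $\alpha X \bmod 1$.
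Koml\'os asked how evenly the best dilate must be spread around the circle.
In 2000, Konyagin, Ruzsa, and Schlag showed that, for the worst $X$, the largest gap of the best dilate lies between $\Omega(\log N/N)$ and $O(N^{-1/2})$.
Their lower bound has the order of the largest gap among $N$ random points.
We prove that this order is not the truth: there is a set of $N$ integers all of whose real dilates leave an empty arc of length
\[
        \frac{(\log N)^{2-o(1)}}{N}.
\]

The proof applies the recent connection between hashing and arithmetic Kakeya sets to empty buckets in place of heavy ones.
To empty a bucket we must delete all of it, and for a real multiplier a bucket is a two-dimensional progression.
We therefore turn a construction of Green and Ruzsa into a sparse set that contains a translate of any union of $(\log N)^{1-o(1)}$ progressions.
The same set shows that linear hashing and multiply-shift hashing lack the power of two choices.
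For a suitable set of $n$ keys, every pair of seeds and every placement give maximum load at least $(\log n)^{1-o(1)}$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Let $X$ be a set of $N$ integers and let $\alpha$ be real.
The points $\alpha x\bmod 1$, for $x\in X$, cut the circle into arcs, and we write $\gap(\alpha X)$ for the length of the longest one.
An adversary chooses $X$, and we then choose $\alpha$ to make the gap small.
The value of this game is
\[
        G(N)=\sup_{|X|=N}\ \inf_{\alpha\in\R}\ \gap(\alpha X).
\]
Estimating $G(N)$ is one part of a question on uniformly distributed dilates, which is attributed to Koml\'os and recorded in Montgomery's problem list~\cite[Problem 17]{Mon94}.

For $N$ independent uniform points, the largest gap is $(1+o(1))\log N/N$~\cite{Dev82}.
Konyagin, Ruzsa, and Schlag~\cite{KRS00}, following work of Alon and Peres~\cite{AP92}, proved that
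\[
        \Omega\left(\frac{\log N}{N}\right)\le G(N)\le O\left(\frac1{\sqrt N}\right),
\]
and left the correct order open.
To our knowledge, their lower bound has not been improved.
It thus remained possible that every set of integers has a dilate which is, up to a constant, as dense as a random set.

We show that this is false, and lose almost a full second logarithm.
Throughout the paper we write
\[
        \Lambda(N)=\frac{\log N}{\log\log N\cdot\log\log\log N}.
\]

\begin{theorem*}[Main lower bound, informal]
For all large $N$, there is a set $X$ of $N$ integers between $1$ and $2N$ such that every real $\alpha$ satisfies
\[
        \gap(\alpha X)=\Omega\left(\frac{\Lambda(N)^2}{N}\right)
        =\frac{(\log N)^{2-o(1)}}{N}.
\]
\end{theorem*}

This settles whether $G(N)$ has the random order $\log N/N$.
It does not determine the order of $G(N)$, and we prove no new upper bound.

One sequence can serve for all $N$ at once.
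We find an increasing sequence of natural density one whose first $N$ terms obey the same bound, for every $\alpha$ and all large $N$.
By comparison, when $\alpha$ is the golden ratio, the first $N$ positive integers have all gaps $O(1/N)$.

\subsection{Gaps and Kakeya sets}

Our starting point is the work of Zamir~\cite{Zam26}, and the independent work of Bakshi, Conway, Koml\'os, Kuszmaul, and Westover~\cite{BCKKW26}, on the maximum load of linear hashing.
Their idea is that each multiplier collapses the arithmetic progressions of some difference, wherever these are located.
An \emph{arithmetic Kakeya set}, meaning a small set with a long progression of every difference, therefore has a heavy bucket under every multiplier.
Green and Ruzsa~\cite{GR19} constructed such sets from quadratic residues, and the resulting load is $n^{\Omega(1/\log\log n)}$.

To create a gap, we delete a Kakeya set from an interval of integers.
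Here a new difficulty appears.
A bucket is heavy as soon as one progression in it is present, but it is empty only when all of its elements are absent.
For a typical real multiplier, a bucket with $k^2$ elements resembles a $k\times k$ grid, and an ordinary Kakeya set removes only one row.
Zamir's density relaxation, which allows arbitrary subsets of a progression, is of no help in this direction.

We need a stronger object, which we call a \emph{multifold Kakeya set}.
Given any $k$ progressions, it contains a translate of their union, with the same shift for all of them.
We construct sparse sets of this kind with $k=\Omega(\Lambda(N))$.
Such a set removes $k$ rows of a bucket at once, and this is the source of the square in our bound.

\subsection{Other sequences and hash families}

The order $\log N/N$ is correct for lacunary sequences.
Peres and Yang~\cite{PY26a,PY26b} proved that the first $N$ terms of a lacunary sequence have largest gap $(1+o(1))\log N/N$ for almost every $\alpha$.
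They also built sparse sequences whose gaps, for almost every $\alpha$, are much larger than $\log N/N$ for infinitely many $N$~\cite{PY26b}.
The gaps of those sequences return to $(1+o(1))/N$ infinitely often.
Since the exceptional values of $N$ may depend on $\alpha$, such examples do not bound $G(N)$.

In the language of hashing, a gap is an empty bucket.
Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos~\cite{ADMPT99} proved a \emph{covering property} for random linear maps over $\F_2$: any $Cm\log m$ keys occupy all $m$ buckets with good probability.
Jaber, Kumar, and Zuckerman~\cite{JKZ25} strengthened this to a two-sided bound on all loads.
Our theorem shows that the covering property fails for the linear hashing of Carter and Wegman~\cite{CW79} and for multiply-shift hashing~\cite{DHKP97}.
Some set of $m(\log m)^{2-o(1)}$ keys leaves a bucket empty under every seed.

Multifold Kakeya sets also defeat multiple-choice hashing.
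With two fully random functions, placing each of $n$ keys greedily into one of $n$ buckets gives maximum load $O(\log\log n)$~\cite{ABKU99}.
Dietzfelbinger and Schellbach~\cite{DS09} showed that cuckoo hashing, which needs load one, can fail with the two simple families above.
We show that these families can force load $\Omega(\Lambda(n))$, whatever the seeds and however the keys are placed.

\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument.
Section~\ref{sec:reduction} defines multifold Kakeya sets and relates them to gaps.
Section~\ref{sec:lower} constructs these sets and proves the main theorem.
Section~\ref{sec:hashing} treats hashing, and Section~\ref{sec:discussion} lists open problems.
Appendix~\ref{app:GR} proves the form of the Green--Ruzsa theorem that we use.

\paragraph{Sources of the ideas.}
The passage from buckets to Kakeya sets, and the use of the Green--Ruzsa set for this purpose, are due to~\cite{Zam26,BCKKW26}.
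The treatment of all real multipliers through Dirichlet's theorem appears in~\cite{BCKKW26}.
Sets containing a translate of every $k$-element set are the $k$-universal sets studied by Alon, Bukh, and Sudakov~\cite{ABS09}.
Giving each requirement its own coordinate is a standard way to build such sets.
Related product constructions appear in Haight's difference covers~\cite{Hai73} and in the higher-rank Kakeya sets of Kopparty, Lev, Saraf, and Sudan~\cite{KLSS11}.
Our step is to let each coordinate remove a whole row of a bucket.

\section{Overview}
\label{sec:overview}

Fix a multiplier $\alpha$ and look for an empty arc of length about $k^2/M$ in a dense subset of $\{1,\dots,M\}$.
Up to a shift, the integers that land in such an arc belong to the Bohr set
\[
        B=\{x\in\Z:\ |x|\le M,\ \|\alpha x\|\le k^2/M\},
\]
where $\|\cdot\|$ is the distance to the nearest integer.
It is enough to delete one translate of $B$.
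We may choose a different translate for each $\alpha$, but the total deleted set must be small.

There are about $M$ translates to choose from.
If we treat $B$ as an arbitrary set, this freedom pays for about $\log M$ points, which is the old bound.
We make it pay for nearly $\log M$ \emph{progressions}.
In Section~\ref{sec:reduction} we use Dirichlet's theorem to cover $B$ by $O(k)$ progressions of length $O(k^2)$.
The only exception is when $\alpha$ is so close to a simple fraction that the full interval already has a large gap.

In Section~\ref{sec:lower} we assign a prime to each of these progressions.
Modulo that prime, the Green--Ruzsa set is very sparse and yet contains a translate of the progression.
The Chinese remainder theorem merges the required shifts into one integer, which must be at most $M$.
Each prime has $O(\log k\log\log k)$ bits, so the condition is
\[
        k\log k\log\log k=O(\log M).
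\]
We can therefore take $k=\Theta(\Lambda(M))$.

For two-choice hashing, in Section~\ref{sec:hashing}, we keep the Kakeya set and discard its complement.
Each of the two hash functions collapses one direction.
The set contains a $k\times k$ grid spanned by these directions, and the $k^2$ keys of this grid have only $O(k)$ buckets available.

\section{From Gaps to Multifold Arithmetic Kakeya}
\label{sec:reduction}

\subsection{The dilation model}

We write $[M]=\{1,\dots,M\}$ and $\T=\R/\Z$, and all logarithms are natural.
For a finite set $X\subseteq\Z$ and $\alpha\in\R$, let $\gap(\alpha X)$ be the largest length of an open arc in $\T$ containing none of the points $\alpha x$, $x\in X$.
Removing elements from $X$ cannot decrease this quantity.
A \emph{progression of length $L$} is a set $\{a+jd:0\le j<L\}$ with $a,d\in\Z$.

\subsection{Definition of multifold Kakeya sets}

\begin{definition}[Multifold Kakeya set]
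\label{def:multifold}
A set $S\subseteq\Z$ is a \emph{$(k,L)$-Kakeya set with period $Q$} if $S+Q=S$ and, for any $k$ progressions $P_1,\dots,P_k$ of length $L$, there is an integer $c$ with
\[
        c+(P_1\cup\dots\cup P_k)\subseteq S.
\]
Its \emph{density} is $|S\cap[Q]|/Q$.
\end{definition}

The case $k=1$ gives the usual arithmetic Kakeya sets modulo $Q$, and the case $L=1$ gives the $k$-universal sets.
By periodicity, we can always take $c\in[Q]$.
The property survives translating $S$ and decreasing $k$ or $L$.
If $S$ has density $\sigma$, then for every positive integer $M$,
\begin{equation}
\label{eq:count}
        |S\cap[M]|\le\sigma(M+Q).
\end{equation}

\subsection{Reduction from gaps to multifold Kakeya sets}

We first describe the rows of a bucket.

\begin{lemma}[A bucket has few rows]
\label{lem:rows}
Let $k\ge1$ and $M\ge2k^2$ be integers, let $\alpha\in\R$, and put
\[
        \ell=\frac{k^2}{M},
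        \qquad
        B=\{x\in\Z:\ |x|\le M,\ \|\alpha x\|\le\ell\}.
\]
Then either $\gap(\alpha[M])\ge\ell$, or $B$ is contained in a union of $5k$ progressions of length $9k^2$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there are coprime integers $a,d$ such that
\[
        1\le d\le \frac Mk
        \qquad\text{and}\qquad
        |\beta|\le\frac kM,
        \quad\text{where }\beta=d\alpha-a.
\]

Suppose first that $d<1/(2\ell)$ and $|\beta|<1/(4M)$.
For every $x\in[M]$, the point $\alpha x=ax/d+\beta x/d$ is within $1/(4d)$ of a multiple of $1/d$.
The open arc from $1/(4d)$ to $3/(4d)$ is therefore empty.
Its length is $1/(2d)>\ell$, which gives the first alternative.

We may now assume that
\begin{equation}
\label{eq:generic}
        d\ge\frac1{2\ell}
        \qquad\text{or}\qquad
        |\beta|\ge\frac1{4M}.
\end{equation}
Take $x\in B$, choose an integer $y$ with $|\alpha x-y|\le\ell$, and set $n=ax-dy$.
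Then
\[
        |n+\beta x|=d\,|\alpha x-y|\le d\ell\le k.
\]
Since also $|\beta x|\le k$, we get $|n|\le2k$.
Hence $B$ is covered by the $4k+1\le5k$ sets
\[
        R_n=\{x\in\Z:\ ax\equiv n \!\!\pmod d,\ \ |x|\le M,\ \ |n+\beta x|\le d\ell\},
        \qquad |n|\le2k.
\]
As $\gcd(a,d)=1$, the congruence describes a single residue class modulo $d$.
The two inequalities describe an interval of length at most $2M$, and of length at most $2d\ell/|\beta|$ if $\beta\ne0$.
So $R_n$ is empty or is a progression of difference $d$.
In the first case of \eqref{eq:generic} it has at most $1+2M/d\le1+4k^2$ terms.
In the second case it has at most $1+2\ell/|\beta|\le1+8k^2$ terms.
Both bounds are at most $9k^2$.
\end{proof}

\begin{theorem}[Multifold Kakeya implies large gaps]
\label{thm:reduction}
Let $S$ be a $(5k,9k^2)$-Kakeya set with period $Q$, and let $M\ge\max\{Q,2k^2\}$ be an integer.
Then every $X\subseteq[M]\setminus S$ and every $\alpha\in\R$ satisfy
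\[
        \gap(\alpha X)\ge\frac{k^2}{M}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rows}.
If its first alternative holds, we are done because $X\subseteq[M]$.
Otherwise, Definition~\ref{def:multifold} gives $c\in[Q]\subseteq[M]$ with $c+B\subseteq S$.
Let $x\in X$.
Then $|x-c|\le M$, and $x-c\notin B$ because $x\notin S$.
It follows that $\|\alpha x-\alpha c\|>\ell$.
Thus the arc of length $2\ell\le1$ centered at $\alpha c$ is empty.
\end{proof}

\subsection{Reduction from two-dimensional Kakeya sets to gaps}

One might hope to manage with a single progression for each multiplier.
The next statement shows that this is impossible for dense sets: large gaps force the complement to contain two-dimensional progressions.

\begin{proposition}[Large gaps imply two-dimensional Kakeya]
\label{prop:converse}
Let $k,M$ be positive integers, and suppose that $X\subseteq[M]$ satisfies $\gap(\alpha X)\ge16k^2/M$ for every real $\alpha$.
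Then, for all coprime integers $d_1,d_2$ between $M/(8k)$ and $M/(2k)$, the set $[M]\setminus X$ contains a translate of
\[
        \{j_1d_1+j_2d_2:\ 0\le j_1,j_2<k\}.
\]
\end{proposition}

\begin{proof}
Choose $u$ with $ud_2\equiv1\pmod{d_1}$, and take $\alpha=u/d_1$.
There is an empty open arc of length at least $16k^2/M\ge(k+1)/d_1$.
It contains $k$ consecutive multiples of $1/d_1$, say $v/d_1,\dots,(v+k-1)/d_1$.
Choose $c\in[d_1]$ with $uc\equiv v\pmod{d_1}$.
For $0\le j_1,j_2<k$, the integer $x=c+j_1d_1+j_2d_2$ lies in $[M]$ and satisfies $\alpha x\equiv(v+j_2)/d_1\pmod1$.
Hence $x\notin X$.
\end{proof}

The situation is simpler when the multipliers are restricted to the fractions $a/p$ for one prime $p$.
Buckets are then ordinary progressions modulo $p$, and the Green--Ruzsa set can be used as it stands.
Indeed, apply Theorem~\ref{thm:GR} below with the least $t$ such that $Q_t\ge p$, and with $L=\lfloor(3/2)^{t/3}\rfloor$.
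For large $p$, the resulting set covers at most half of $\Z/p\Z$.
Every nonzero dilate of its complement misses $L=\exp(\Omega(\log p/\log\log p))$ consecutive residues.
This says nothing about $G(N)$, where all real multipliers must be handled.

\section{Lower Bound for Dilates}
\label{sec:lower}

We now build sparse multifold Kakeya sets and insert them into Theorem~\ref{thm:reduction}.

\subsection{Combining copies of the Green--Ruzsa set}

Let $q_1<q_2<\cdots$ be the odd primes, and let $Q_t=q_1\cdots q_t$.
We use the construction of~\cite[Section~5]{GR19}, with the number of primes left free as in~\cite{Zam26}.

\begin{theorem}[Green--Ruzsa; proved in Appendix~\ref{app:GR}]
\label{thm:GR}
For all positive integers $t$ and $L$, there is a set $T\subseteq\Z$ with
\[
        |T|\le L^2\left(\frac23\right)^tQ_t
\]
that contains a progression of length $L$ and difference $d$ for each $0\le d<Q_t$.
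\end{theorem}

The set $T$ is built from the smallest primes, and this is what makes it efficient.
The Chinese remainder theorem lets us use each of those primes only once, whereas we need $k$ independent copies of $T$.
We get them by viewing $T$ as a set of integers and reducing it modulo $k$ different primes of size about $Q_t$.

\begin{theorem}[Sparse multifold Kakeya sets]
\label{thm:multifold}
There is an absolute constant $C_0\ge1$ with the following property.
For every sufficiently large integer $W$ and every $1\le k\le W$, there is a $(k,W)$-Kakeya set with density at most $1/W$ and period
\[
        Q\le\exp\big(C_0\,k\log W\log\log W\big).
\]
\end{theorem}

\begin{proof}
Put $t=\lceil12\log W\rceil$.
Since $12\log(3/2)>4.8$, we have $(3/2)^t\ge2W^4$ for large $W$.
We also have $Q_t\ge3^t\ge W^{12}$.
By the prime number theorem, the interval $[Q_t/2,Q_t]$ contains at least $W$ primes once $W$ is large.
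Choose distinct primes $p_1,\dots,p_k$ in this interval.

Let $T$ be the set of Theorem~\ref{thm:GR} with $L=W$, and let $T_i$ be its image in $\Z/p_i\Z$.
Then
\[
        \frac{|T_i|}{p_i}\le2W^2\left(\frac23\right)^t\le\frac1{W^2}.
\]
Because $p_i\le Q_t$, the set $T_i$ contains a progression of length $W$ with every difference modulo $p_i$.
Define
\[
        S=\{x\in\Z:\ (x\bmod p_i)\in T_i\text{ for at least one }i\in[k]\}.
\]
This set has period $Q=p_1\cdots p_k$ and density at most $k/W^2\le1/W$.
Since $q_t\le t^2$ for large $t$,
\[
        \log Q\le k\log Q_t\le2kt\log t=O(k\log W\log\log W).
\]

It remains to check the Kakeya property.
Let $P_i=\{a_i+jd_i:0\le j<W\}$ for $i\in[k]$.
For each $i$, choose $b_i$ such that $b_i+jd_i$ lies in $T_i$ modulo $p_i$ for all $0\le j<W$.
By the Chinese remainder theorem, some integer $c$ satisfies
\[
        c\equiv b_i-a_i\pmod{p_i}
        \qquad\text{for every }i\in[k].
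\]
Every element of $c+P_i$ then reduces into $T_i$ modulo $p_i$, and so belongs to $S$.
\end{proof}

We record the choice of parameters needed in the applications.

\begin{corollary}
\label{cor:scale}
Fix $A\ge1$.
There is a constant $0<c_A\le1$ such that, for all sufficiently large $n$, there is a $(k_0,W)$-Kakeya set with period at most $n$ and density at most $1/W$, where
\[
        k_0=\lfloor c_A\Lambda(n)\rfloor,
        \qquad
        W=\lceil(\log n)^A\rceil.
\]
\end{corollary}

\begin{proof}
Take $c_A=1/(4AC_0)$.
For large $n$ we have $1\le k_0\le\log n\le W$.
Moreover, $\log W\le2A\log\log n$ and $\log\log W\le2\log\log\log n$.
Hence $C_0k_0\log W\log\log W\le\log n$, and Theorem~\ref{thm:multifold} applies.
\end{proof}

\subsection{Gap lower bound}

\begin{theorem}[Lower bound for dilates]
\label{thm:main}
There is an absolute constant $c_0>0$ such that, for every sufficiently large $N$, some set $X\subseteq[2N]$ of size $N$ satisfies
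\[
        \gap(\alpha X)\ge\frac{c_0\,\Lambda(N)^2}{N}
        \qquad\text{for every }\alpha\in\R.
\]
In particular, $G(N)\ge c_0\Lambda(N)^2/N$.
\end{theorem}

\begin{proof}
Apply Corollary~\ref{cor:scale} with $A=3$ and $n=N$, and call the resulting set $S$.
Put $k=\lfloor k_0/5\rfloor$.
For large $N$ we have $9k^2\le(\log N)^3\le W$, so $S$ is a $(5k,9k^2)$-Kakeya set with period $Q\le N$.
By \eqref{eq:count},
\[
        |S\cap[2N]|\le\frac{3N}{W}\le N.
\]
We can therefore choose $X\subseteq[2N]\setminus S$ of size $N$.
Theorem~\ref{thm:reduction} with $M=2N$ gives $\gap(\alpha X)\ge k^2/(2N)$ for every $\alpha$.
Finally, $k=\Omega(\Lambda(N))$.
\end{proof}

The deleted set is sparse enough that we can delete one such set at every dyadic scale.

\begin{theorem}[One sequence for all $N$]
\label{thm:sequence}
There are a constant $c>0$, an integer $N_0$, and positive integers $a_1<a_2<\cdots$ with $a_N/N\to1$, such that
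\[
        \gap\big(\alpha\{a_1,\dots,a_N\}\big)\ge\frac{c\,\Lambda(N)^2}{N}
        \qquad\text{for all }N\ge N_0\text{ and all }\alpha\in\R.
\]
\end{theorem}

\begin{proof}
Fix a large $j_0$.
For $j\ge j_0$, take the set from Corollary~\ref{cor:scale} with $A=3$ and $n=2^j$.
Translate it by a uniformly random residue modulo its period, and call the result $S_j$.
Any fixed integer lies in $S_j$ with probability $O(j^{-3})$.
Let
\[
        E=\bigcup_{j\ge j_0}\big(S_j\cap[2^j]\big).
\]
An integer in $(2^{i-1},2^i]$ belongs to $E$ with probability at most $\sum_{j\ge i}O(j^{-3})=O(i^{-2})$.
The series
\[
        \sum_{i\ge1}\frac{|E\cap(2^{i-1},2^i]|}{2^i}
\]
thus has finite expectation.
Fix translations for which it converges.
Its terms then tend to zero, so $E$ has natural density zero.

Let $a_1<a_2<\cdots$ list the positive integers outside $E$, so that $a_N/N\to1$.
Given a large $N$, choose $j$ with $2N\le2^j<4N$.
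Then $\{a_1,\dots,a_N\}\subseteq[2^j]\setminus S_j$.
As in the previous proof, $S_j$ is a $(5k,9k^2)$-Kakeya set with $k=\Omega(\Lambda(N))$, and its period is at most $2^j$.
Theorem~\ref{thm:reduction} with $M=2^j$ completes the proof.
\end{proof}

\section{Lower Bounds for Hashing}
\label{sec:hashing}

We turn to two standard families of hash functions with $m$ buckets.
\emph{Linear hashing}~\cite{CW79} uses a prime $p>m$, and \emph{multiply-shift hashing}~\cite{DHKP97} uses a word length $w$ and a power of two $m\le2^w$.
Their members are, respectively,
\[
        h(x)=((ax+b)\bmod p)\bmod m
        \qquad\text{and}\qquad
        h(x)=\left\lfloor\frac{ax\bmod2^w}{2^w/m}\right\rfloor.
\]
Both formulas make sense for all integers $x$.
The results below hold for every $p$ and $w$, and in particular whenever the universe is large enough to contain our keys.

Call a function $h:\Z\to\{0,\dots,m-1\}$ \emph{rotational} if there are a real number $\alpha$ and a partition of $\T$ into half-open arcs $I_0,\dots,I_{m-1}$, each of length between $1/(2m)$ and $2/m$, such that $h(x)=r$ exactly when $\alpha x\in I_r$.
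The next observation is contained in~\cite{Zam26,BCKKW26}.

\begin{claim}[Buckets are arcs]
\label{claim:arcs}
Every member of the two families is rotational.
\end{claim}

\begin{proof}
For multiply-shift, take $\alpha=a/2^w$ and $I_r=[r/m,(r+1)/m)$.

For linear hashing, let $\bar m$ be an inverse of $m$ modulo $p$, and take $\alpha=a\bar m/p$.
Let $L_r$ be the number of integers in $[0,p)$ that are congruent to $r$ modulo $m$.
It equals $\lfloor p/m\rfloor$ or $\lceil p/m\rceil$.
We have $h(x)=r$ exactly when $ax+b\equiv r+mj\pmod p$ for some $0\le j<L_r$.
Equivalently, $a\bar mx$ lies modulo $p$ in the cyclic interval
\[
        \bar m(r-b)+\{0,\dots,L_r-1\}.
\]
These $m$ intervals partition $\Z/p\Z$, because $z\mapsto\bar m(z-b)$ is a bijection.
Let $I_r$ be the half-open arc of length $L_r/p$ starting at $\bar m(r-b)/p$.
Since $p>m$, this length is between $1/(2m)$ and $2/m$.
\end{proof}

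\begin{corollary}[Failure of the covering property]
\label{cor:covering}
For every sufficiently large $m$, there are $N=\Omega(m\Lambda(m)^2)$ and a set $X\subseteq[2N]$ of $N$ keys such that every rotational function with $m$ buckets leaves some bucket empty on $X$.
\end{corollary}

\begin{proof}
Take $N=\lfloor c_0m\Lambda(m)^2/5\rfloor$, and let $X$ be the set of Theorem~\ref{thm:main}.
For large $m$ we have $N\ge m$ and $\Lambda(N)\ge\Lambda(m)$.
Every dilate of $X$ therefore misses an open arc of length $5/m$.
The arc $I_r$ containing its midpoint has length at most $2/m$, and so lies inside it.
Bucket $r$ is empty.
\end{proof}

In $s$-choice hashing we have functions $h_1,\dots,h_s$, and each key $x$ is placed in one of the buckets $h_1(x),\dots,h_s(x)$.
The following bound allows an optimal offline placement.
It holds whether the functions share one table or use separate tables.

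\begin{theorem}[Lower bound for multiple-choice hashing]
\label{thm:choices}
Fix an integer $s\ge2$ and a constant $C\ge1$.
For every sufficiently large $n$, there is a set $X$ of $n$ positive integers, each at most $n(\log n)^5$, with the following property.
For any $m\le Cn$ and any $s$ rotational functions with $m$ buckets, every placement of $X$ has maximum load
\[
        \Omega\left(\Lambda(n)^{1/(s-1)}\right).
\]
\end{theorem}

\begin{proof}
Let $S$ and $k_0$ be given by Corollary~\ref{cor:scale} with $A=6$, and let $Q\le n$ be the period of $S$.
Put
\[
        k=\left\lfloor k_0^{1/(s-1)}\right\rfloor,
        \qquad
        U=\lfloor n(\log n)^5\rfloor.
\]
By \eqref{eq:count}, $|S\cap[U]|\le2U/(\log n)^6\le n$.
Let $X$ be any $n$-element subset of $[U]$ containing $S\cap[U]$.

Let $h_1,\dots,h_s$ be rotational, with multipliers $\alpha_1,\dots,\alpha_s$, and put $D=2mk(2k)^s$.
Fix $i$, and cut $\T$ into $2mk$ equal arcs.
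One of them contains $\alpha_ie$ for at least $(2k)^s+1$ integers $0\le e\le D$.
Subtracting the smallest of these from the others, we find at least $(2k)^s$ integers $d\in[D]$ with
\begin{equation}
\label{eq:short}
        \|\alpha_id\|\le\frac1{2mk}.
\end{equation}
We choose $d_1,\dots,d_s\in[D]$ in turn, with $d_i$ satisfying \eqref{eq:short}, so that there is no relation
\[
        j_1d_1+\dots+j_id_i=0
        \qquad\text{with }j_i\ne0\text{ and }|j_1|,\dots,|j_i|<k.
\]
This is possible because each of the fewer than $(2k)^s$ coefficient vectors forbids at most one value of $d_i$.
The grid
\[
        \Gamma=\{j_1d_1+\dots+j_sd_s:\ 0\le j_1,\dots,j_s<k\}
\]
then has exactly $k^s$ elements.

The grid is a union of $k^{s-1}\le k_0$ progressions of length $k\le W$.
Hence $c+\Gamma\subseteq S$ for some $c\in[Q]$.
Since $(s+2)/(s-1)\le4$, we have $k^{s+2}\le(\log n)^4$.
The largest element of $c+\Gamma$ is thus at most
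\[
        n+skD=n+2^{s+1}s\,m\,k^{s+2}=O\big(n(\log n)^4\big).
\]
For large $n$ this is at most $U$, and so $c+\Gamma\subseteq X$.

For each $i$, split $c+\Gamma$ into $k^{s-1}$ progressions of length $k$ and difference $d_i$.
By \eqref{eq:short}, multiplication by $\alpha_i$ maps each of them into an arc of length less than $1/(2m)$.
Such an arc cannot contain any of the arcs that define $h_i$, so it meets at most two of them.
Thus $h_i$ takes at most $2k^{s-1}$ values on $c+\Gamma$.
The $k^s$ keys of $c+\Gamma$ must all be placed in at most $2sk^{s-1}$ buckets, and one of these receives at least $k/(2s)$ keys.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:discussion}

We have shown that the best dilate of a set of integers can have much larger gaps than a random set.
With the upper bound from~\cite{KRS00}, the value of $G(N)$ lies between
\[
        \frac{(\log N)^{2-o(1)}}{N}
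        \qquad\text{and}\qquad
        O\left(\frac1{\sqrt N}\right).
\]

\begin{openproblem}
Is $N\cdot G(N)$ bounded by a power of $\log N$? If so, is the correct exponent $2$?
\end{openproblem}

Better multifold Kakeya sets cannot raise the exponent.
Suppose that a $(k,L)$-Kakeya set with period $Q$ has density at most $1/2$.
For $k$ independent uniform residues modulo $Q$, a fixed shift moves all of them into the set with probability at most $2^{-k}$.
Some shift must always succeed, and so $k\le\log_2Q$.
Corollary~\ref{cor:scale} is therefore optimal up to the iterated logarithms in $\Lambda$.

Our construction never uses the fact that the rows of a bucket are parallel and equally spaced.
By Proposition~\ref{prop:converse}, a substantially better bound from dense subsets of an interval would produce better two-dimensional Kakeya sets, and this extra structure is the natural place to look for them.
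The basic question is the following.

\begin{openproblem}
For how large a $k$ can a set of density $1/2$ in $\Z/Q\Z$ contain a translate of $\{j_1d_1+j_2d_2:0\le j_1,j_2<k\}$ for every pair $d_1,d_2$?
Can $k$ exceed $(\log Q)^{1+\varepsilon}$ for a fixed $\varepsilon>0$ and arbitrarily large $Q$?
\end{openproblem}

With one direction, the length can exceed every power of $\log Q$, by the theorem of Green and Ruzsa.
With two, Theorem~\ref{thm:multifold} gives $k=(\log Q)^{1-o(1)}$ for suitable moduli.
The same contrast appears in hashing.
One linear hash function has super-polylogarithmic maximum load~\cite{Zam26,BCKKW26}, and we do not know whether a second choice brings the load down to a power of $\log n$.

\appendix

\section{Proof of the Green--Ruzsa Bound}
\label{app:GR}

We prove Theorem~\ref{thm:GR}, following~\cite[Section~5]{GR19} and the account in~\cite{Zam26}.

For $0\le d<Q_t$, let $x_d\in[0,Q_t)$ be the residue of $d^2$ modulo $Q_t$.
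Put
\[
        T=\{x_d+jd:\ 0\le d<Q_t,\ 0\le j<L\}.
\]
This set contains the required progressions, and it lies in $[0,LQ_t)$.

To bound its size, fix $j$ and let $d$ vary.
Modulo any $q_i$,
\[
        4(x_d+jd)+j^2\equiv(2d+j)^2.
\]
There are $(q_i+1)/2$ squares modulo $q_i$, and $4$ is invertible.
So $x_d+jd$ takes at most $(q_i+1)/2\le2q_i/3$ values modulo $q_i$.
By the Chinese remainder theorem, it takes at most $(2/3)^tQ_t$ values modulo $Q_t$.
Each residue class modulo $Q_t$ has $L$ elements in $[0,LQ_t)$, and there are $L$ choices of $j$.
Therefore $|T|\le L^2(2/3)^tQ_t$. \qed

\end{document}
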